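\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\M{\mathcal{M}}
\def\W{\mathcal{W}}
\def\VG{\mathcal{V}_{X,G}}
\def\Vo{\mathcal{V}^{\circ}_{X,G}}
\def\bV{\mathbb{V}}
\DeclareMathOperator{\vdim}{vdim}

\title{\bf Sharp Universality for Spohn Conditional Independence Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine which varieties occur as the Spohn conditional independence (CI) variety $C_X$ of a game $X$ whose graph has one edge. A real affine variety is isomorphic to an affine open subset of $C_X$ for a game with binary choices if and only if it has no isolated point. For varieties of dimension $s$ and degree at most $D$ in a fixed affine space, the number of players needed in the worst case is $(s+1)\log_2D+O(\log\log D)$. Every real projective curve is isomorphic to the whole of $C_X$ for a game with binary choices, and every real projective variety without isolated points is isomorphic to $C_X$ for a five-player game. The classification extends to non-reduced schemes and to any undirected graph with isolated vertices added.
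\end{abstract}

\section{Introduction}

In a Nash equilibrium the players choose their strategies independently. In a dependency equilibrium, a notion due to Spohn \cite{spohn}, their choices may be correlated in any way. Portakal and Sturmfels \cite{PSt} interpolated between the two notions with a graph on the set of players, whose edges record the permitted dependencies. They intersect the variety of dependency equilibria with the graphical model, and discard the components on which a probability, or the sum of all probabilities, vanishes identically. What remains is the \emph{Spohn conditional independence (CI) variety}. Its positive points are the \emph{totally mixed CI equilibria}.

For a graph with one edge we denote this variety by $C_X$. Portakal and Sendra--Arranz \cite{PS1} proved that $C_X$ is a smooth irreducible curve when $X$ is a generic game with binary choices. The generic dimension is now known for all undirected graphs, by \cite{PS2} for binary choices and by Bouyer, Portakal and Sendra--Arranz \cite{BPS} for all formats.

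Special games give many more varieties. Datta \cite{datta} showed that every real algebraic set is stably isomorphic to a set of totally mixed Nash equilibria. The analogue for $C_X$ is the universality theorem of \cite[Section 4.2]{PS1}. It states that if $S\subseteq\A^n$ is defined by $m<n$ real polynomials, of degree at most $\delta_i$ in $x_i$, then $S$ is isomorphic to an affine open subset of $C_X$ for a game with binary choices and $\delta_1+\cdots+\delta_n+n+1$ players. Isomorphism here means isomorphism of coordinate rings. For arbitrary $S$, only the product of $S$ with a line is treated there. These results were extended in \cite{PS2} to graphs made of disjoint edges and isolated vertices.

The hypothesis $m<n$ is restrictive. In every embedding it fails for the three coordinate axes of $\A^3$, and for all smooth affine curves with non-trivial canonical bundle. In this paper we replace it by a necessary and sufficient condition, valid for every graph. We also realize projective varieties as entire Spohn CI varieties, and we find the number of players up to a term of lower order.

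Section~\ref{sec:games} fixes the notation and shows how to force the non-isolated players of any graph to play the uniform distribution (Lemma~\ref{lem:anchor}). Section~\ref{sec:pres} identifies the obstruction to universality. When it vanishes, we describe the variety by few equations and one inequation. In Section~\ref{sec:univ} we turn such a description into a game, in which the unwanted solutions of the equations lie in a coordinate hyperplane and are therefore discarded. Remark~\ref{rem:convention} explains what remains true if one keeps these components.

Several ingredients come from earlier work. Storing equations in payoff tables, and the use of three players of whom one only stores equations, go back to Datta \cite{datta}. Levy \cite{levy} also uses three additional players to realize projections of sets of Nash equilibria. The repeated squaring in Proposition~\ref{prop:binary} is due to Vigeral and Viossat \cite{VV}. For projections of sets of Nash equilibria, they obtain an upper bound on the number of players with main term $2\sum_i\log_2\delta_i$, and a lower bound by counting connected components. Lemma~\ref{lem:pres} is the usual first step in the theory of linkage, and Lemma~\ref{lem:kron} builds on Kronecker's parametrization (see \cite{GLS}).

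For the graph with one edge, whose two players have binary choices, the results are as follows.

\begin{theorem*}[Theorems~\ref{thm:affine} and~\ref{thm:count}]
A real affine variety $S$ is isomorphic to an affine open subset of $C_X$ for some game with binary choices if and only if $S$ has no isolated point. If $S\subseteq \A^n$, $n\geq2$, has dimension $s$ and degree at most $D$, then $(s+1)\log_2D+2n+3$ players suffice. For fixed $1\leq s<n$, some of these varieties require $(s+1)\log_2D-\log_2\log_2D-O(1)$ players.
\end{theorem*}

\begin{theorem*}[Theorems~\ref{thm:curves} and~\ref{thm:proj}]
Every real projective curve is isomorphic to $C_X$ for some game with binary choices. A real projective variety is isomorphic to $C_X$ for some game of format $2\times2\times d_3\times d_4\times d_5$ if and only if it has no isolated point.
\end{theorem*}

\section{Games with isolated players}\label{sec:games}

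\subsection{The Spohn CI variety and its equations}

Schemes are of finite type over $\R$, and isomorphisms are isomorphisms of schemes. A \emph{variety} is a reduced scheme, possibly reducible, and a \emph{curve} is a variety of pure dimension one. An \emph{isolated point} is an irreducible component of dimension zero.

An $N$-player game $X$ consists of real tensors $X^{(1)},\ldots,X^{(N)}$ of format $d_1\times\cdots\times d_N$. For a tensor $p=(p_j)$ of this format, let $M_i(p)$ be the $d_i\times2$ matrix whose $a$th row is
\[
\Big(\ \sum_{j:\,j_i=a}p_j\ ,\ \ \sum_{j:\,j_i=a}X^{(i)}_jp_j\ \Big).
\]
The $2\times2$ minors of $M_1,\ldots,M_N$ define the \emph{Spohn variety} $\mathcal V_X$ in the projective space of tensors. A subscript $+$ denotes the sum of all the entries of a tensor or vector. Let $\W$ be the union of the hyperplanes $\{p_j=0\}$ and $\{p_+=0\}$.

We fix a graph $G$ on $[k]$ without isolated vertices, and integers $d_1,\ldots,d_k\geq2$. The graphical model $\M_G$ is the closure of the set of tensors $q$ of the form $q_j=\prod_C\theta^{C}_{j_C}$, where $C$ runs over the cliques of $G$. A \emph{$G$-game} is a game with $N\geq k$ players whose format begins with $d_1,\ldots,d_k$. Its graph is $G$ together with the isolated vertices $k+1,\ldots,N$. We call it \emph{binary} if $d_i=2$ for all $i>k$. The model of this larger graph is
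\[
\M=\M_G\times\P^{d_{k+1}-1}\times\cdots\times\P^{d_N-1},\qquad p=q\otimes\sigma^{(k+1)}\otimes\cdots\otimes\sigma^{(N)}.
\]
Put $\Vo=(\mathcal V_X\cap\M)\setminus\W$. Following \cite{PSt,PS1,PS2,BPS}, the \emph{Spohn CI variety} $\VG$ is obtained from $\mathcal V_X\cap\M$ by removing the components in $\W$. We do this by saturating the ideal, so $\VG$ is the scheme-theoretic closure of $\Vo$. Our statements about varieties remain true if $\VG$ is given its reduced structure instead.

Let $W_X$ be the affine open subset of $\VG$ where $p_{d_1\cdots d_N}\neq0$. On this chart we set the last entry of $q$ and of each $\sigma^{(i)}$ equal to $1$, and call the other entries \emph{affine coordinates}. Removing $\W$ amounts to inverting all affine coordinates together with $q_+$ and the sums $\sigma^{(i)}_+$. The totally mixed CI equilibria are the real points of $\Vo$ with positive affine coordinates. The expected dimension of $\VG$ is
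\[
e=\dim\M_G-\sum_{i=1}^k(d_i-1).
\]
The \emph{one-edge case} is $k=d_1=d_2=2$. There $\M_G=\P^3$, $e=1$ and $\VG=C_X$, and $W_X$ is the chart used in \cite{PS1}.

As for Nash equilibria \cite[Lemma 4]{datta}, the equations of the isolated players can be prescribed.

\begin{lemma}\label{lem:eq}
Let $X_0$ be a game of format $d_1\times\cdots\times d_k$, and put $\Sigma=\mathcal V^\circ_{X_0,G}$. Assign to each player $i>k$ polynomials $F_{i,1},\ldots,F_{i,d_i-1}$ in the affine coordinates. Assume that they do not involve $\sigma^{(i)}$, and have degree at most one in $q$ and in each $\sigma^{(i')}$. Then there is a $G$-game $X$ such that $\Vo$ is the subscheme of $\M\setminus\W$ defined by $q\in\Sigma$ and all the $F_{i,a}$.
\end{lemma}

\begin{proof}
For $i\leq k$, let $X^{(i)}$ equal $X_0^{(i)}$ when all isolated players choose their last strategy, and $0$ otherwise. On $\M\setminus\W$, the columns of $M_i(p)$ are unit multiples of those of the matrix $M_i(q)$ of $X_0$.

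For $i>k$, put $F_{i,d_i}=0$. Homogenize $F_{i,a}$ to a multilinear form in $q$ and the $\sigma^{(i')}$ with $i'\neq i$, and take its coefficients as the slice $j_i=a$ of $X^{(i)}$. The $a$th row of $M_i$ is then $\sigma_a^{(i)}\cdot(q_+\prod_{i'\neq i}\sigma^{(i')}_+,\,F_{i,a})$. Outside $\W$, its minors generate the ideal $(F_{i,1},\ldots,F_{i,d_i-1})$.
\end{proof}

\subsection{Fixing the dependent players}

We now choose $X_0$ so that $e$ further equations determine $q$. We may also add equally many variables and equations, and one inequation. Let $q_0\in\M_G$ be the tensor whose entries are all $1$.

\begin{lemma}\label{lem:anchor}
There exist a game $X_0$, variables $w=(w_1,\ldots,w_K)$, affine-linear functions $\ell_1,\ldots,\ell_{K+e}$ of $(q,w)$, and a polynomial $h(w)$ with $h(1,\ldots,1)=1$, such that the scheme
\[
\{(q,w)\in\Sigma\times\A^K:\ \ell_1=\cdots=\ell_{K+e}=0,\ h\neq0\}
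\]
is the reduced point $(q_0,1,\ldots,1)$. In the one-edge case one can take $K=0$.
\end{lemma}

\begin{proof}
Choose a rooted spanning tree in each connected component of $G$. If $i$ is not a root, let $i^*$ be its parent. If $i$ is a root, let $i^*$ be one of its children. Let $\phi_i=(1,\ldots,1,1-d_i)\in\R^{d_i}$, and set
\[
(X_0^{(i)})_j=\begin{cases}\phi_{i^*}(j_{i^*})&\text{if $i$ is not a root,}\\ \phi_i(j_i)\,\phi_{i^*}(j_{i^*})&\text{if $i$ is a root.}\end{cases}
\]
The first column of $M_i(q_0)$ is constant and the second is zero. Hence $q_0\in\Sigma$. With respect to the standard inner product, the gradients at $q_0$ of the minors of $M_i$ span the space of tensors
\[
U_i=\big\{\,j\mapsto u(j_i)(X_0^{(i)})_j\ :\ u\in\R^{d_i},\ u_+=0\,\big\},
\]
which has dimension $d_i-1$.

We claim that the sum of the $U_i$ is direct. Split each $\R^{d_i}$ into the constant vectors and the vectors with sum zero. This gives a decomposition $\bigoplus_{A\subseteq[k]}E_A$ of the tensor space, where $A$ lists the factors with sum zero. If $i$ is not a root, then $U_i\subseteq E_{\{i,i^*\}}$, and these edges are distinct. If $r$ is a root and $c=r^*$, then $U_r\subseteq E_{\{c\}}\oplus E_{\{r,c\}}$. So it suffices to check that $U_r\cap U_c=0$. An element of this intersection gives an identity
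\[
u(j_r)\phi_r(j_r)\phi_c(j_c)=u'(j_c)\phi_r(j_r).
\]
Since $\phi_r$ and $\phi_c$ have no zero entries, $u$ is constant, and therefore zero. This proves the claim.

The cone over $\M_G$ is smooth at $q_0$. Its tangent space is spanned by the tensors that depend only on the indices in one clique, so it contains every $U_i$. By the claim, the tangent space of $\Sigma$ at $q_0$ has dimension $e$. Choose affine-linear functions $\ell_1,\ldots,\ell_e$ of $q$ that vanish at $q_0$ and are independent on this tangent space. Then $q_0$ is a reduced isolated point of $\Sigma\cap\bV(\ell_1,\ldots,\ell_e)$. Hence some polynomial $h$ in the $K=d_1\cdots d_k-1$ affine coordinates of $q$ equals $1$ at $q_0$ and vanishes at all other points of this scheme. For the remaining $K$ functions, take the differences between the $w_j$ and the affine coordinates of $q$.

In the one-edge case with root $1$, the two determinants are
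\[
\det M_1=2(q_{12}q_{22}-q_{11}q_{21}),\qquad \det M_2=2(q_{12}q_{21}-q_{11}q_{22}).
\]
For $q_{22}=1$ they give $q_{11}=q_{12}q_{21}$ and $q_{12}(1+q_{21})(1-q_{21})=0$. Both $q_{12}$ and $q_+=(1+q_{12})(1+q_{21})$ are units on $\Sigma$. Thus $\Sigma$ is defined by $q_{21}=1$ and $q_{11}=q_{12}$, and $\ell_1=q_{12}-1$ suffices.
\end{proof}

\section{Virtual dimension and presentations}\label{sec:pres}

Let $\eta$ be a point of a scheme $S$. Embed a neighborhood of $\eta$ as a locally closed subscheme of $\A^n$, and let $I_\eta$ be the kernel of $\mathcal O_{\A^n,\eta}\to\mathcal O_{S,\eta}$. The \emph{virtual dimension} of $S$ at $\eta$ is
\[
\vdim_\eta S=n-(\text{minimal number of generators of }I_\eta).
\]
It does not depend on the embedding. Indeed, by comparing two embeddings with their product, it suffices to add one coordinate $y$. This replaces $I_\eta$ by $(I_\eta,y-a)$ for some $a\in\mathcal O_{\A^n,\eta}$, which needs exactly one more generator.

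We call $S$ \emph{$e$-admissible} if $\vdim_\eta S\geq e$ at every associated point $\eta$ of $S$. By Krull's height theorem, all components of such a scheme have dimension at least $e$. For a variety the converse holds. Its associated points are the generic points of its components, and there $I_\eta$ is the maximal ideal of a regular local ring. In particular, a variety is $1$-admissible if and only if it has no isolated point. The thickened line $\bV(x_1^2,x_1x_2,x_2^2)\subset\A^3$ is not $1$-admissible.

\begin{proposition}\label{prop:nec}
For every $G$-game $X$, every open subscheme of $\VG$ is $e$-admissible.
\end{proposition}

\begin{proof}
The associated points of $\VG$ lie in $\Vo$. The ambient space $\M\setminus\W$ is open in a split torus, hence in an affine space of dimension $e+\sum_{i=1}^N(d_i-1)$. The entries of the first column of $M_i$ add up to the unit $p_+$, so near any point one of them is a unit. The $d_i-1$ minors that contain this entry generate the others. Thus $\Vo$ is locally defined by $\sum_{i=1}^N(d_i-1)$ equations.
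\end{proof}

Let $S\subseteq\A^n$ be a closed subscheme, with $n\geq e$. A \emph{presentation} of $S$ is a list of real polynomials $(f_1,\ldots,f_{n-e};g_1,\ldots,g_l)$, with $l\geq0$, such that
\[
I(S)=(f_1,\ldots,f_{n-e}):(g_1\cdots g_l)^\infty .
\]
Some $f_j$ may be zero. The $g_j$ are nonzerodivisors on $S$, and any further nonzerodivisor may be appended to them. The \emph{positive part} of the presentation is the subset of $S(\R)$ given by $\{x\in\R^n: \text{all }f_j(x)=0,\ \text{all }g_j(x)>0\}$.

\begin{lemma}\label{lem:pres}
If $S$ is $e$-admissible, then it has a presentation $(f_1,\ldots,f_{n-e};g)$.
\end{lemma}

\begin{proof}
Let $I=I(S)$, and let $J$ be generated by $n-e$ general real linear combinations $f_j$ of a finite set of generators of $I$. By Nakayama's lemma, $J_\eta=I_\eta$ at each of the finitely many associated points $\eta$ of $S$. So $J:I$ lies in no associated prime of $I$. By prime avoidance it contains a nonzerodivisor $g$ on $S$. Then $I\subseteq J:g^\infty\subseteq I:g^\infty=I$.
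\end{proof}

To count players we need degree bounds. The \emph{degree} of a variety is the sum of the degrees of all its complex irreducible components.

\begin{lemma}\label{lem:kron}
Let $S\subset\A^n$ be an $e$-admissible variety of dimension $s<n$ and degree $D$. In general real linear coordinates, $S$ has a presentation with $l=1$ whose polynomials have total degree at most $D$, and degree at most one in each of $x_{s+2},\ldots,x_n$.
\end{lemma}

\begin{proof}
Let $t$ run over the dimensions of the components of $S$. Let $S_t$ be the union of the components of dimension $t$, and $D_t$ its degree. In general coordinates, the projection $S_t\to\A^{t+1}$ is finite and birational onto a hypersurface. The equation $P_t(x_1,\ldots,x_{t+1})$ of this hypersurface is squarefree of degree $D_t$ and monic in $x_{t+1}$. Hence $P_t'=\partial P_t/\partial x_{t+1}$ vanishes on no component of $S_t$. Moreover, $P_t$ vanishes on no component of $S_{t'}$ for $t'\neq t$, because a general linear space of codimension $t+1$ through a given point outside $S_t$ misses $S_t$.

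We recall Kronecker's parametrization of $S_t$. For $j\geq t+2$, let $\Phi(\tau;x_1,\ldots,x_t,Z)$ be the characteristic polynomial of $x_{t+1}+\tau x_j$ for the finite map $S_t\to\A^t$ of degree $D_t$. Its total degree in $x_1,\ldots,x_t,Z$ is at most $D_t$, since on $S_t(\C)$ all coordinates grow at most linearly with $(x_1,\ldots,x_t)$. For $\tau=0$ it is $P_t$. Differentiate the identity $\Phi(\tau;x_1,\ldots,x_t,x_{t+1}+\tau x_j)=0$ on $S_t$ at $\tau=0$. This gives
\[
P_t'x_j=Q_{t,j}\quad\text{on }S_t,
\]
where $Q_{t,j}\in\R[x_1,\ldots,x_{t+1}]$ has degree at most $D_t$. Where $P_t'\neq0$, these equations and $P_t$ define a graph over the reduced hypersurface $\bV(P_t)$. So they generate the ideal of $S_t$ there.

We now combine the different dimensions. Put $P=\prod_tP_t$ and $R_t=P/P_t$, and define
\[
g=\sum_tR_tP_t',\qquad B_j=\sum_{t\leq j-2}R_t\,(P_t'x_j-Q_{t,j})\quad(e+2\leq j\leq n).
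\]
These polynomials satisfy the degree bounds. Modulo $P_t$ we have $g\equiv R_tP_t'$. Likewise $B_j\equiv R_t(P_t'x_j-Q_{t,j})$ for $j\geq t+2$, and $B_j\equiv0$ for $j\le t+1$. So $g$ is a nonzerodivisor on $S$. At a point where $P=0$ and $g\neq0$, exactly one $P_t$ vanishes, and $R_t$ and $P_t'$ are units. Since $t\geq e$, near this point the $n-e$ polynomials $P,B_{e+2},\ldots,B_n$ generate the ideal of $S_t$, which is the ideal of $S$. Hence $(P,B_{e+2},\ldots,B_n;g)$ is a presentation.
\end{proof}

\section{Universality}\label{sec:univ}

\subsection{Affine universality}

The next proposition turns a presentation into a game.

\begin{proposition}\label{prop:binary}
There is a constant $c_G$, depending only on $G$ and $d_1,\ldots,d_k$ and equal to $2$ in the one-edge case, with the following property. Let $n\geq2$, and let $(f_1,\ldots,f_{n-e};g_1,\ldots,g_l)$ be a presentation of $S\subseteq\A^n$ whose polynomials have degree at most $\delta_i$ in $x_i$, where $\delta_i\geq1$. Then there are a binary $G$-game $X$ with
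\[
c_G+n+l+\sum_{i=1}^n\lceil\log_2(\delta_i+1)\rceil
\]
players and an isomorphism $\iota:S\to W_X$, with $q=q_0$ on $W_X$, such that:
\begin{enumerate}
\item[(1)] A positive multiple of each $g_j$ is the affine coordinate of an isolated player.
\item[(2)] If the positive part lies in $\R^n_{>0}$, then $\iota$ maps it onto the set of totally mixed CI equilibria.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\lambda_i=\lceil\log_2(\delta_i+1)\rceil$. Let $\pi$ be the product of the polynomials $v(1+v)$, where $v$ runs over $g_1,\ldots,g_l$ and the powers $x_i^{2^j}$ with $i\leq n$ and $0\leq j<\lambda_i$. Translate $S$ and its presentation by a vector $(c,\ldots,c)$ with $c>0$, and multiply the $g_j$ by a constant $c'>0$. At each associated point of $S$, only finitely many values of $c$ or of $c'$ make a factor of $\pi$ vanish. So we may assume that $\pi$ is a nonzerodivisor on $S$. As $g_1\cdots g_l$ divides $\pi$, we get
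\begin{equation}\label{eq:sat}
(f_1,\ldots,f_{n-e}):\pi^\infty=I(S):\pi^\infty=I(S).
\end{equation}

Take the data of Lemma~\ref{lem:anchor}. Put $n'=n+K$, and for $j\leq K$ put $x_{n+j}=w_j$ and $\delta_{n+j}=\max(1,\deg h)$. Define $\lambda_{n+j}$ as above. If $K>0$, put $l'=l+1$ and $g_{l'}=h$. Otherwise put $l'=l$. We introduce binary isolated players, which we name by their affine coordinates:
\[
x_i\ \ (i\leq n'),\qquad y_{i,j}\ \ (i\leq n',\ 0\leq j<\lambda_i),\qquad u_j\ \ (j\leq l').
\]
Together with the $k$ players of $G$, this is the stated number of players.

Given a polynomial $F$ of degree at most $\delta_i$ in each $x_i$, replace every power $x_i^a$ by the product of the $y_{i,j}$ for which $2^j$ occurs in the binary expansion of $a$. Call the result $\widehat F$. Consider the polynomials
\begin{align}
&y_{i,j}-x_i\prod_{j'<j}y_{i,j'},\label{eq:a}\\
&u_j-\widehat g_j,\label{eq:b}\\
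&\widehat f_1,\ldots,\widehat f_{n-e},\ \widehat\ell_1,\ldots,\widehat\ell_{K+e}.\label{eq:c}
\end{align}
They have degree at most one in $q$ and in each other variable. We assign each of them to a player who does not occur in it. Order the $y_{i,j}$ lexicographically and close this order into a cycle. Give \eqref{eq:a} to the successor of $y_{i,j}$, which is $y_{i,j+1}$ or some $y_{i',0}$ with $i'\neq i$. Give \eqref{eq:b} to the predecessor of $u_j$ in the list $x_1,\ldots,x_{n'},u_1,\ldots,u_{l'}$. The other $n'$ players in this list receive the $n'$ polynomials \eqref{eq:c}. Let $X$ be the game given by Lemma~\ref{lem:eq}.

Equations \eqref{eq:a} and \eqref{eq:b} eliminate $y$ and $u$, by $y_{i,j}=x_i^{2^j}$ and $u_j=g_j$. Then \eqref{eq:c} becomes $f_1,\ldots,f_{n-e},\ell_1,\ldots,\ell_{K+e}$. Since $h$ is a unit on $\Vo$, Lemma~\ref{lem:anchor} gives $q=q_0$ and $w=(1,\ldots,1)$. In particular, all coordinates built from $w$ equal $1$. These formulas define a closed embedding $\iota$ of $\A^n$ into the affine chart of $\M$, and
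\[
\Vo=\iota\big(\bV(f_1,\ldots,f_{n-e})\setminus\bV(\pi)\big)
\]
as schemes. Taking closures in the chart and using \eqref{eq:sat}, we obtain $W_X=\iota(S)$. Property (1) holds by construction. For (2), the affine coordinates of $\iota(x)$ are positive exactly when $x_1,\ldots,x_n,g_1(x),\ldots,g_l(x)$ are positive, and then $\pi(x)\neq0$.
\end{proof}

\begin{theorem}\label{thm:affine}
For an affine scheme $S$, the following are equivalent:
\begin{enumerate}
\item[(1)] $S$ is isomorphic to an open subscheme of $\VG$ for some $G$-game $X$.
\item[(2)] $S\simeq W_X$ for some binary $G$-game $X$.
\item[(3)] $S$ is $e$-admissible.
\end{enumerate}
For a variety, (3) says that every irreducible component has dimension at least $e$.
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{prop:nec}. If (3) holds, embed $S$ in $\A^n$ with $n\geq\max(2,e)$ and apply Lemma~\ref{lem:pres} and Proposition~\ref{prop:binary}.
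\end{proof}

\begin{example}\label{ex:axes}
Let $S\subset\A^3$ be the union of the three lines through $(1,1,1)$ parallel to the axes. Its virtual dimension at $(1,1,1)$ is $0$, so in no embedding is its ideal generated by fewer polynomials than variables. The polynomials $(x_1-1)(x_2-x_3)$ and $(x_2-1)(x_1-x_3)$ define the reduced union of $S$ and the diagonal line. The form $x_1+x_2-2x_3$ vanishes on the diagonal and on no component of $S$. We obtain a $9$-player game with one edge, whose isolated players have the following equations:
\[
\begin{array}{ll@{\qquad}ll}
x_1:&(y_1-1)(y_2-y_3),&y_1:&y_3-x_3,\\
x_2:&(y_2-1)(y_1-y_3),&y_2:&y_1-x_1,\\
x_3:&u-y_1-y_2+2y_3,&y_3:&y_2-x_2,\\
u:&q_{12}-1.&&
\end{array}
\]
The diagonal lies in $\{u=0\}\subset\W$, and $W_X\simeq S$.
\end{example}

The games built in \cite[Section 4.2]{PS1} satisfy $q_{11}+q_{12}=0$ on $W_X$, so they have no totally mixed CI equilibria. With the payoffs of Lemma~\ref{lem:anchor}, the equilibria can be prescribed as well.

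\begin{corollary}\label{cor:eq}
\begin{enumerate}
\item[(1)] Let $S$ be an $e$-admissible affine scheme, and let $h_1,\ldots,h_m$ be nonzerodivisors on $S$. There are a nonzerodivisor $g$, a binary $G$-game $X$ and an isomorphism $S\simeq W_X$ that identifies the set of totally mixed CI equilibria with
\[
\{x\in S(\R):g(x)\neq0,\ h_1(x)>0,\ldots,h_m(x)>0\}.
\]
If $S\subseteq\A^n$ is defined by at most $n-e$ polynomials, one can take $g=1$.
\item[(2)] For any real polynomials $F,h_1,\ldots,h_m$, the set $\{F=0,\ h_1>0,\ldots,h_m>0\}\subseteq\R^n$ is isomorphic to the set of totally mixed CI equilibria of a binary $G$-game, by maps that are polynomial in the affine coordinates.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume $n\geq1$, and put $\rho=1+\sum_i x_i^2$. The map $x\mapsto(x_1+\rho,\ldots,x_n+\rho,\rho)$ identifies $\A^n$ with a hypersurface in $\A^{n+1}$ whose real points are positive. By adding the equation of this hypersurface, we can move the positive part of any presentation into the positive orthant. So Proposition~\ref{prop:binary}(2) applies. For (1), use $(f_1,\ldots,f_{n-e};g^2,h_1,\ldots,h_m)$, where the $f_j$ and $g$ come from Lemma~\ref{lem:pres}, or are the given equations and $1$. For (2), add variables $z_1,\ldots,z_e$, and use the scheme with presentation $(F^2+z_1^2+\cdots+z_e^2,0,\ldots,0;h_1,\ldots,h_m)$.
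\end{proof}

\subsection{The number of players}

For a lower bound, we compare the number of payoffs with the number of moduli of a hypersurface.

\begin{proposition}\label{prop:lower}
Let $n\geq2$ and $\delta_1,\ldots,\delta_n\geq3$. Let $f=\sum_{0\le\alpha_i\leq\delta_i}c_\alpha x^\alpha$, where the $c_\alpha\in\R$ are algebraically independent over $\mathbb Q$. If $\bV(f)$ is birational over $\C$ to an irreducible component of $\VG$ for an $N$-player $G$-game $X$, then
\[
N\,d_1\cdots d_N\ \geq\ \prod_{i=1}^n(\delta_i+1)-3n-1 .
\]
\end{proposition}

\begin{proof}
Let $H$ be the closure of $\bV(f)$ in $(\P^1_\C)^n$. By Bertini's theorem it is smooth and irreducible. Its canonical bundle $\mathcal O_H(\delta_1-2,\ldots,\delta_n-2)$ is ample, so $H$ is the Proj of its canonical ring.

Let $\mathbb F\subset\C$ be the algebraic closure of the field generated by the payoffs. Its transcendence degree over $\mathbb Q$ is at most $Nd_1\cdots d_N$. The given component is defined over $\mathbb F$. Let $H_0$ be the Proj of the canonical ring of a smooth projective model of it over $\mathbb F$. Canonical rings are birational invariants and commute with field extension, so $H_0\times_{\mathbb F}\C\simeq H$.

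The inclusion of $H$ in $(\P^1)^n$ is therefore a complex point of the $\mathbb F$-scheme $\mathrm{Hom}(H_0,(\P^1)^n)$. The tangent space at this point is (see \cite[Chapter I]{kollar})
\[
H^0\big(H,T_{(\P^1)^n}|_H\big)=\bigoplus_{i=1}^nH^0\big(H,\mathcal O_H(2\varepsilon_i)\big),
\]
where $\varepsilon_i$ is the $i$th unit vector. All entries of $2\varepsilon_i-\delta$ are negative and $n\geq2$. By the K\"unneth formula, $\mathcal O(2\varepsilon_i-\delta)$ has no cohomology in degrees $0$ and $1$ on $(\P^1)^n$. So each summand has dimension $3$, and the Hom scheme has dimension at most $3n$ at our point. Hence the point is defined over a field $\mathbb F'\subset\C$ of transcendence degree at most $3n$ over $\mathbb F$.

The hypersurface $H$ is then defined over $\mathbb F'$. Thus $\mathbb F'$ contains the ratios $c_\alpha/c_0$ for $\alpha\neq0$, which are $\prod_i(\delta_i+1)-1$ algebraically independent numbers.
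\end{proof}

\begin{theorem}\label{thm:count}
Let $S\subseteq\A^n$ with $n\geq2$.
\begin{enumerate}
\item[(1)] Suppose that $S$ is defined by at most $n-e$ polynomials of degree at most $\delta_i$ in $x_i$, where $\delta_i\geq1$. Then $S\simeq W_X$ for a binary $G$-game with $\sum_i\lceil\log_2(\delta_i+1)\rceil+n+c_G$ players.
\item[(2)] Suppose that $S$ is an $e$-admissible variety of dimension $s$ and degree at most $D$. Then $S\simeq W_X$ for a binary $G$-game with at most $(s+1)\lfloor\log_2D\rfloor+2n+1+c_G$ players.
\item[(3)] Fix $s$ with $\max(1,e)\leq s<n$. For all large $D$ there is a variety $S$ as in (2) such that every binary $G$-game for which $S$ is isomorphic to an open subset of $\VG$ has at least $(s+1)\log_2D-\log_2\log_2D-O(1)$ players.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{prop:binary} with $l=0$. It also gives (2) for $S=\A^n$. For $s<n$, apply Proposition~\ref{prop:binary} to the presentation of Lemma~\ref{lem:kron}, with $\delta_i=D$ for $i\leq s+1$ and $\delta_i=1$ otherwise. Since $\lceil\log_2(D+1)\rceil=\lfloor\log_2D\rfloor+1$, this gives (2).

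For (3), take the hypersurface of Proposition~\ref{prop:lower} in $\A^{s+1}\subseteq\A^n$, with all $\delta_i$ equal to $\lfloor D/(s+1)\rfloor$. Its degree is at most $D$. We get $N2^N\geq cD^{s+1}$ for a constant $c>0$ depending only on $s$ and $d_1,\ldots,d_k$. The bound follows by taking logarithms.
\end{proof}

In the one-edge case, (1) replaces the $\delta_1+\cdots+\delta_n+n+1$ players of \cite{PS1} by $\sum_i\lceil\log_2(\delta_i+1)\rceil+n+2$. This is also sharp to leading order as the degrees grow. Put $L=\sum_i\log_2(\delta_i+1)$. If all $\delta_i\geq3$, then $3n+1\leq2^{L-1}$. So the hypersurface of Proposition~\ref{prop:lower} requires $N2^N\geq2^{L-1}$, and hence $N\geq L-\log_2L-1$. We do not know whether the gap of $\log_2\log_2D$ between (2) and (3) can be closed.

\begin{remark}\label{rem:convention}
The definition of $C_X$ in \cite{PS1} removes the components in $\W$. The computations there, however, use a scheme $Z_X\subset\M$ defined by the $N$ determinants with their factors that are independent of $X$ divided out. It agrees with $C_X$ outside $\W$, but for special games it has further components.

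In the one-edge case, parts (1) and (3) of Theorem~\ref{thm:count} also hold for affine open subsets of $Z_X$. For (1), the proof of Proposition~\ref{prop:binary} with $l=0$ identifies $S$ with the open subset of $Z_X$ where $q_+$, the entries of $q$ and all $\sigma_2^{(i)}$ are non-zero. For (3), we used only the field of definition of the components.

On the other hand, $Z_X$ has virtual dimension at least $1$ at every point. So the curve of Example~\ref{ex:axes} is never an open subscheme of $Z_X$, and the removal of components is necessary for Theorem~\ref{thm:affine}. Whether every affine variety without isolated points is open in some $(Z_X)_{\rm red}$ is a question about set-theoretic complete intersections, which we do not settle.
\end{remark}

\subsection{Projective universality}

We now realize a given projective variety as the whole Spohn CI variety. For curves this is possible with binary choices.

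\begin{theorem}\label{thm:curves}
Let $Y\subseteq\P^r$ be a real projective curve of degree $D$. In the one-edge case, $Y\simeq C_X$ for a binary game $X$ with at most $2\log_2D+6r+5$ players.
\end{theorem}

\begin{proof}
Choose general real coordinates $z_0,\ldots,z_r$. Then no $z_i$ vanishes on a component of $Y$, and the hyperplanes $\{z_0=0\}$ and $\{z_1=0\}$ meet $Y$ in disjoint sets of smooth points. The $2r$ functions $z_i/z_0$ ($i\neq0$) and $z_i/z_1$ ($i\neq1$) embed $S=Y\setminus\bV(z_0z_1)$ as a closed curve of degree at most $2D$ in $\A^{2r}$. They are nonzerodivisors of degree one, and we append them to the presentation given by Lemma~\ref{lem:kron}. Proposition~\ref{prop:binary}, with $n=2r$ and $l=2r+1$, gives a game with the stated number of players and an isomorphism $\iota:S\to W_X$.

The points of $Y\setminus S$ are smooth, so $\iota$ extends to a morphism $\bar\iota:Y\to\M$ with image $C_X$. Let $\Omega\subset\M$ be the open set where the coordinate of the player attached to $z_1/z_0$ is finite. Then $\bar\iota^{-1}(\Omega)=Y\setminus\bV(z_0)$. On this set $\bar\iota$ is an immersion, because non-zero multiples of all $z_i/z_0$ are among its coordinates. It is also proper over $\Omega$, so it is a closed immersion into $\Omega$. The same holds with $z_0$ and $z_1$ exchanged, and the two open sets cover the image. Hence $\bar\iota$ is a closed immersion. Both $\bar\iota(Y)$ and $C_X$ are the scheme-theoretic closure of $W_X$, so they are equal.
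\end{proof}

Theorem~\ref{thm:curves} does not extend to surfaces. A geometrically simple abelian surface has no non-constant morphism to $\P^1$ and no embedding in $\P^3$, so it does not embed in $\P^3\times(\P^1)^{N-2}$. The obstruction disappears if the isolated players may have more strategies.

\begin{theorem}\label{thm:proj}
A projective scheme $Y$ is isomorphic to $\VG$ for some $G$-game $X$ if and only if it is $e$-admissible. In that case three isolated players suffice.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:nec}. Conversely, let $Y\subseteq\P^n$ be $e$-admissible, with $n\geq\max(1,e)$. Choose a hyperplane at infinity that contains no associated point of $Y$. Then $Y$ is the scheme-theoretic closure of $S=Y\cap\A^n$. Let $(f_1,\ldots,f_{n-e};g)$ be a presentation of $S$. Take the data of Lemma~\ref{lem:anchor}, and again write $n'=n+K$ and $x_{n+j}=w_j$. Let $\delta\geq1$ bound the total degrees of $g$, $h$ and the $f_j$.

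The first isolated player has affine coordinates $x_1,\ldots,x_{n'}$. The second has affine coordinates $u_1$, $u_2$ and $y_\alpha$, for $\alpha\in\mathbb N^{n'}$ with $1\leq|\alpha|\leq\delta$. Let $b$ be their number. The third has affine coordinates $z_1,\ldots,z_{n'+b}$. The first two players have $n'+b$ equations between them, and we assign to them the polynomials $z_j-1$.

Put $y_0=1$, and let $\widetilde F$ be obtained from a polynomial $F$ by replacing each monomial $x^\alpha$ by $y_\alpha$. For each $\alpha\neq0$ choose an index $i(\alpha)$ with $\alpha_{i(\alpha)}>0$. We assign to the third player the $b+n'$ polynomials
\[
y_\alpha-x_{i(\alpha)}\,y_{\alpha-\varepsilon_{i(\alpha)}},\quad u_1-\widetilde g,\quad u_2-\widetilde h,\quad \widetilde f_1,\ldots,\widetilde f_{n-e},\quad \ell_1,\ldots,\ell_{K+e}.
\]
Let $X$ be the game given by Lemma~\ref{lem:eq}.

On $\Vo$ we have $z_j=1$, $y_\alpha=x^\alpha$, $u_1=g$ and $u_2=h$. Since $u_2$ is a unit, Lemma~\ref{lem:anchor} gives $q=q_0$, $w=(1,\ldots,1)$ and $u_2=1$. These formulas define a map $\iota:\A^n\to\M$, and $\Vo=\iota(\bV(f_1,\ldots,f_{n-e})\setminus\bV(\pi))$, where
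\[
\pi=x_1\cdots x_n\cdot g\cdot\Big(1+K+\sum_{i=1}^nx_i\Big)\Big(2+g+\sum_{1\leq|\alpha|\leq\delta}x^\alpha\big|_{w=(1,\ldots,1)}\Big).
\]
Before building the game, translate $S$ by a general vector $(c,\ldots,c)$. Then all factors of $\pi$, except possibly the last, are non-zero at the associated points of $S$. Next multiply $g$ by a general constant, so that the last factor is non-zero there too. Now $\Vo=\iota(S\setminus\bV(\pi))$, and $S\setminus\bV(\pi)$ contains all associated points of $Y$.

Finally, $\iota$ extends to a morphism on $\P^n$. Its component for the first isolated player is a linear embedding. Its component for the second is given by forms of degree $\delta$ that include all monomials, so they have no common zero. The other components are constant. The extension is a closed embedding because its first component is one. It maps $Y$ isomorphically onto the scheme-theoretic closure of $\Vo$, which is $\VG$.
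\end{proof}

The number three is optimal for every graph.

\begin{proposition}
Put $m=\sum_{i\leq k}(d_i-1)$. If $X$ is a $G$-game with at most two isolated players and $\VG$ is an abelian variety, then $\dim\VG\leq\dim\M_G+2m$.
\end{proposition}

\begin{proof}
We work over $\C$, and regard a missing player as having one strategy. Let $(q,\sigma,\sigma')\in\Vo$, and fix $q$. Outside $\W$, the equations of the second isolated player confine $\sigma$ to a linear space $\Lambda$ that depends only on $q$. Those of the first confine $\sigma'$ to a linear space $\Lambda'$. For $i\leq k$, the first column of $M_i$ is a unit times a fixed non-zero vector. So the players of $G$ impose $m$ equations, which are bilinear in $(\sigma,\sigma')$.

The points of $\Vo$ with the given $q$ and $\sigma'$ therefore form a non-empty open subset of a linear space of dimension at least $\dim\Lambda-m$. An abelian variety contains no rational curve, so $\dim\Lambda\leq m$. By symmetry $\dim\Lambda'\leq m$. Hence the fibers of $\Vo\to\M_G$ have dimension at most $2m$.
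\end{proof}

\end{document}
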